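\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newcommand{\cat}{{}^\frown}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title{The weight of countable Fr\'echet-Urysohn groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weights of the countable Fr\'echet-Urysohn topological groups in two families of models. For each regular uncountable $\kappa$, it is consistent that $\mathfrak p=\kappa$ and that a countable group is Fr\'echet-Urysohn exactly when its weight is less than $\mathfrak p$. So this class can be closed under countable products and still contain non-metrizable groups. At the other extreme, a Sierpi\'nski set of size $\kappa$ yields a Fr\'echet-Urysohn group topology of weight $\kappa$ on every countable topologizable group. Thus every infinite weight up to $\mathfrak c$ occurs in the random real model.
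\end{abstract}

\maketitle

\section{Introduction}

Call a space Fr\'echet-Urysohn if each point of the closure of a set is the limit of a sequence from that set. All topologies here are Hausdorff. The weight, $\pi$-weight and character of a countable topological group coincide, because a local $\pi$-base $\{O_i\}$ at the identity $e$ gives the local base $\{O_iO_i^{-1}\}$. By the weight spectrum we mean the set of uncountable cardinals that are weights of countable Fr\'echet-Urysohn groups. Malykhin's problem asks whether this set is non-empty. A countably tight space of character less than $\mathfrak p$ is Fr\'echet-Urysohn, so the spectrum contains every uncountable cardinal below $\mathfrak p$. Hru\v s\'ak and Ramos-Garc\'ia \cite{HR14}, building on work of Brendle and Hru\v s\'ak \cite{BH}, proved that it can be empty.

For spaces without a group structure, Dow \cite{Dow14} found a ZFC example of $\pi$-weight at least $\mathfrak b$ (see also \cite{FGHK}). In \cite{Dow25} he showed that countable regular Fr\'echet-Urysohn spaces have $\pi$-weight at most $\aleph_1$ in the Miller model, and that they have every infinite $\pi$-weight up to $\mathfrak c$ in the random real model. He also showed that the $\gamma$-sets of \cite{GN}, which are the classical source of group examples, have size at most $\aleph_1$ in the latter model. The other standard examples come from spaces that are Fr\'echet-Urysohn for finite sets \cite{GS} and from the $\gamma_G$-sets of \cite{HR12}. The resulting countable groups are non-Archimedean (open subgroups form a base at $e$) or precompact abelian.

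This paper treats the spectrum problem for groups, and shows that both extremes occur. Theorem \ref{main} says that, for any regular uncountable value of $\mathfrak p$, the spectrum can consist of nothing but the uncountable cardinals below $\mathfrak p$. The case $\mathfrak p=\aleph_1$ is the theorem of \cite{HR14}. The larger values have a new consequence for products. Under CH the square of a countable Fr\'echet-Urysohn group can fail to be Fr\'echet-Urysohn \cite{Shi}. To our knowledge, the class was known to be productive only when all of its members are metrizable. In our models it is countably productive and contains non-metrizable groups. Likewise the $\gamma$-sets are closed under finite products, although there are uncountable ones.

Theorem \ref{random} says that a Sierpi\'nski set of size $\kappa$ produces a Fr\'echet-Urysohn group topology of weight $\kappa$ on every countable group that has any non-discrete group topology. Even the countable power is Fr\'echet-Urysohn. Hence the spaces in Dow's random real theorem can be taken to be groups, for example the integers. Non-metrizable Fr\'echet-Urysohn topologies on all these groups were obtained from $\mathfrak p>\aleph_1$ in \cite{HR12}. Our groups of large weight are necessarily unlike the standard examples: in the random real model, those that are non-Archimedean or precompact abelian have weight at most $\aleph_1$ (Proposition \ref{small}).

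\section{Fr\'echet-Urysohn groups in a model of $\mathfrak p=\kappa$}

The goal of this section is the following theorem, whose proof comes after four lemmas. Its hypotheses hold in $L$ for all regular uncountable $\kappa\le\mu$.

\begin{theorem}[GCH]\label{main}
Let $\kappa\le\mu$ be regular uncountable cardinals and let $\lambda=\mu^+$. Assume $\diamondsuit_\lambda(\Sigma)$, where $\Sigma=\{\alpha<\lambda:\operatorname{cf}\alpha=\kappa\}$. Then there is a ccc forcing extension in which $\mathfrak p=\kappa$, $\mathfrak c=\lambda$, and every countable Fr\'echet-Urysohn group has weight less than $\kappa$.
\end{theorem}

We follow the scheme of \cite{BH,HR14}. A group of large weight is reflected to an intermediate model, where a Laver-type forcing adds a set $A$. Two things must then survive the rest of the iteration: no sequence from $A$ converges to $e$, and $e$ is in the closure of $A$. The $\omega$-hitting families used in those papers cannot be preserved while $\mathfrak p$ is being increased. We therefore separate the two tasks. The first is handled by hitting fewer than $\kappa$ sets at a time. The second is handled by hitting countably many sets from a special family $\Y_A$, a property that every $\sigma$-centered poset respects.

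\begin{definition}
A set $H$ \emph{hits} $Y$ if $H\cap Y$ is infinite. Let $\theta$ be a regular uncountable cardinal. Let $\Y$ be a Borel family of infinite subsets of some countable set, closed under supersets, and reinterpreted in forcing extensions.

A family $\mathcal H$ is \emph{$(\theta,\Y)$-hitting} if, for every $\mathcal Z\subseteq\Y$ of size less than $\theta$, some $H\in\mathcal H$ hits all members of $\mathcal Z$.

A poset is \emph{$(\theta,\Y)$-good} if, for every name $\dot Y$ for a member of $\Y$, there is $\mathcal Z\subseteq\Y$ of size less than $\theta$ such that each ground model set that hits all members of $\mathcal Z$ is forced to hit $\dot Y$.
\end{definition}

So if $\mathcal H$ is $(\theta,\Y)$-hitting, then after $(\theta,\Y)$-good forcing each member of $\Y$ is hit by a member of $\mathcal H$. We use two families $\Y$. For a countably infinite group $G$ and an infinite $A\subseteq G$, they are $[A]^\omega$ and
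\[
\Y_A=\{Y\subseteq G:\ \text{if } gh\in A,\text{ then } g\in Y\text{ or }h\in Y\}.
\]
Members of $\Y_A$ are infinite, and $G\setminus O\in\Y_A$ exactly when $OO\cap A=\emptyset$. Parts (1) and (3) of the next lemma are instances of the preservation method of \cite{JS}.

\begin{lemma}\label{good}
\begin{enumerate}
\item Every poset of size less than $\theta$ is $(\theta,\Y)$-good.
\item Every $\sigma$-centered poset is $(\omega_1,\Y_A)$-good.
\item A finite support iteration of ccc $(\theta,\Y)$-good posets is $(\theta,\Y)$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a name $\dot Y$ for a member of the relevant family.

(1) For a condition $p$, let $Z_p$ be the set of $k$ such that some $q\le p$ forces $k\in\dot Y$. Since $p$ forces $\dot Y\subseteq Z_p$, we have $Z_p\in\Y$. If $F$ is finite and $p$ forces $H\cap\dot Y\subseteq F$, then $H\cap Z_p\subseteq F$. So the sets $Z_p$ are as required.

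(2) Write the poset as a union of centered sets $P_n$. Let $Z_n$ be the set of $g$ such that no member of $P_n$ forces $g\notin\dot Y$. If $g,h\notin Z_n$, then one condition forces both $g$ and $h$ out of $\dot Y$, so $gh\notin A$. Thus $Z_n\in\Y_A$. If $p\in P_n$ forces $H\cap\dot Y\subseteq F$, then $H\cap Z_n\subseteq F$.

(3) We induct on the length $\delta$. For $P*\dot Q$, the goodness of $\dot Q$ and the ccc give fewer than $\theta$ many $P$-names for members of $\Y$ such that hitting them suffices for hitting $\dot Y$. Apply the goodness of $P$ to each, and take the union of the resulting families. If $\operatorname{cf}\delta>\omega$, then $\dot Y$ is equivalent to a name from an earlier stage.

Suppose $\delta=\sup_n\delta_n$ with $\delta_n<\delta$. Let $\dot Y_n$ be the $P_{\delta_n}$-name for the set of $k$ such that some $q\in P_\delta$, with $q\restriction\delta_n$ in the generic filter, forces $k\in\dot Y$. It is forced that $\dot Y\subseteq\dot Y_n$, so $\dot Y_n$ names a member of $\Y$. Take the union of the families that the induction hypothesis gives for the $\dot Y_n$, and let $H$ hit all its members. Suppose $p$ forces $H\cap\dot Y\subseteq F$, with $F$ finite. Then $p\in P_{\delta_n}$ for some $n$, and $p$ forces $H\cap\dot Y_n\subseteq F$. This is a contradiction.
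\end{proof}

For the next two lemmas, $X$ is a countable Fr\'echet-Urysohn space without isolated points. The first lemma is essentially from \cite{BD}.

\begin{lemma}\label{avoid}
Let $O\subseteq X$ be open, $O\subseteq\overline D$ and $z\in O$. If the sets $N_k$ $(k\in\omega)$ are nowhere dense, then some infinite $C\subseteq D$ converges to $z$ and meets each $N_k$ in a finite set.
\end{lemma}

\begin{proof}
Take $z_n\in O\setminus\{z\}$ converging to $z$. Choose a sequence $C_n$ converging to $z_n$ inside $D\setminus(\{z\}\cup N_0\cup\dots\cup N_n)$, which is dense in $O$. Then $z$ is in the closure of $\bigcup_nC_n$, so an infinite subset $C$ of this union converges to $z$. It meets each $C_n$ in a finite set, and hence meets each $N_k$ in a finite set.
\end{proof}

The poset $\mathbb L(X)$, ordered by inclusion, consists of the trees $T\subseteq X^{<\omega}$ with a stem such that, for each $t\in T$ extending the stem, the set $\operatorname{succ}_T(t)=\{a:t\cat a\in T\}$ has nowhere dense complement. Conditions with the same stem are closed under finite intersections, so $\mathbb L(X)$ is $\sigma$-centered. We write $T_t$ for the nodes of $T$ comparable with $t$, and $\ell\in X^\omega$ for the generic branch. A node $s$ \emph{favors} a statement $\varphi$ if no condition with stem $s$ forces $\neg\varphi$. We need three facts.
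\begin{enumerate}
\item[(F1)] If $s$ favors $\varphi$, every condition with stem $s$ has an extension forcing $\varphi$. The stem of a condition forcing $\varphi$ favors $\varphi$.
\item[(F2)] If $s$ does not favor $\varphi$, then $\{a:s\cat a\text{ favors }\varphi\}$ is nowhere dense.
\item[(F3)] Suppose $R\subseteq X^{<\omega}$ contains the stems of a dense set of conditions, and the stem of $T$ is not in $R$. Then there is $t\in T\setminus R$ extending the stem such that $\{a:t\cat a\in R\}$ is somewhere dense.
\end{enumerate}
The first is immediate. For (F2), if $T$ has stem $s$ and forces $\neg\varphi$, then so does $T_{s\cat a}$ for each $a\in\operatorname{succ}_T(s)$. If (F3) failed, we could prune $T$ level by level to a condition with no node of $R$ extending its stem. This contradicts the density assumption.

The next lemma is due to Hru\v s\'ak and Ramos-Garc\'ia \cite{HR14}. We include a proof for completeness.

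\begin{lemma}\label{laver}
$\mathbb L(X)$ is $(\omega_1,[\omega]^\omega)$-good.
\end{lemma}

\begin{proof}
Let $\dot Y$ name an infinite subset of $\omega$. Put $Z_s=\{y:s\text{ favors }y\in\dot Y\}$ and $R_m=\{s:Z_s\not\subseteq m\}$. Each $R_m$ contains the stems of a dense set of conditions.

Consider a pair $(t,m)$ such that $t\notin R_m$ and $D=\{a:t\cat a\in R_m\}$ is dense in some non-empty open set $O$. Choose $f(a)\in Z_{t\cat a}\setminus m$ for $a\in D$. By (F2), the fibers of $f$ are nowhere dense. By Lemma \ref{avoid}, for each $z\in O$ there is an infinite $C_z\subseteq D$ converging to $z$ on which $f$ is finite-to-one. Let $\mathcal Z$ consist of the sets $f[C_z]$, for all such pairs and all $z$, together with those $Z_s$ that are infinite. This family is countable.

Let $H$ hit all members of $\mathcal Z$, and suppose a condition $T$ with stem $s$ forces $H\cap\dot Y\subseteq m$. By (F1), $H\cap Z_s\subseteq m$, so $Z_s$ is finite. Increasing $m$, we may assume $s\notin R_m$. Take $t\in T$ as in (F3) for $R_m$, with the associated $f$ and $O$. The set $f^{-1}[H]$ hits every $C_z$, so it is dense in $O$. Hence it contains some $a\in\operatorname{succ}_T(t)$. An extension of $T_{t\cat a}$ forces $f(a)\in\dot Y$, although $f(a)\in H\setminus m$. This is a contradiction.
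\end{proof}

Now we adapt the single step of \cite{HR14} to our two families.

\begin{lemma}\label{step}
Let $G$ be a countable Fr\'echet-Urysohn group of weight at least $\kappa$. Force with $\mathbb L(G)$ and put $A=\operatorname{ran}(\ell)\setminus\{e\}$. Then $A$ is infinite, and in the extension:
\begin{enumerate}
\item the sets $A\setminus U$, for $U$ a ground model neighborhood of $e$, form a $(\kappa,[A]^\omega)$-hitting family;
\item the infinite ground model sets that converge to $e$ form an $(\omega_1,\Y_A)$-hitting family.
\end{enumerate}
\end{lemma}

\begin{proof}
The group has no isolated points, so finite sets are nowhere dense and $A$ is infinite.

(1) Let $\dot Y_i$ $(i\in I)$ be fewer than $\kappa$ names for infinite subsets of $\dot A$. Put
\[
D_{i,t}=\{a:t\cat a\text{ favors }a\in\dot Y_i\}.
\]
Whenever $D_{i,t}$ is somewhere dense, choose a non-empty open $O_{i,t}\subseteq\overline{D_{i,t}}$. There are fewer than $\kappa$ of these open sets, so they are not a local $\pi$-base at $e$. Choose a closed neighborhood $U$ of $e$ that contains none of them. Then $D_{i,t}\setminus U$ is somewhere dense whenever $D_{i,t}$ is.

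Suppose $T$ forces $\dot Y_i\setminus U\subseteq F$, with $F$ finite, and let $m$ be the length of its stem. Let $R$ be the set of nodes $t$ that favor $\ell(n)\in\dot Y_i$ for some $n$ with $m\le n<|t|$. It contains the stems of a dense set of conditions, but not the stem of $T$. Take $t\in T\setminus R$ as in (F3). By (F2), for each $n$ with $m\le n<|t|$, the set of $a$ such that $t\cat a$ favors $\ell(n)\in\dot Y_i$ is nowhere dense. So the set of $a$ for which $n=|t|$ witnesses $t\cat a\in R$ is somewhere dense. That is, $D_{i,t}$ is somewhere dense. Pick $a\in\operatorname{succ}_T(t)\cap D_{i,t}$ outside $U\cup F$. An extension of $T_{t\cat a}$ forces $a\in\dot Y_i$, a contradiction.

(2) Let $\dot Y_i$ $(i\in\omega)$ be names for members of $\Y_{\dot A}$. Let $B_{i,s}$ be the set of $g$ such that $s$ does not favor $g\in\dot Y_i$. For $g\in B_{i,s}$, the set
\[
N_{i,s,g}=\{a:g\notin B_{i,s\cat a}\}
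\]
is nowhere dense by (F2). By Lemma \ref{avoid}, there is an infinite $C$ converging to $e$ that has finite intersection with every translate $g^{-1}N_{i,s,g}$, and with every $B_{i,s}$ that is nowhere dense.

Suppose a condition $T$ with stem $s$ forces $C\cap\dot Y_i\subseteq F$, with $F$ finite. Then $C\setminus F\subseteq B_{i,s}$, so $B_{i,s}$ is somewhere dense. For each $g\in B_{i,s}$, the set $g(C\setminus F)\setminus N_{i,s,g}$ is cofinite in $gC$ and so has $g$ in its closure. The union of these sets is therefore somewhere dense, and it contains some $a\in\operatorname{succ}_T(s)\setminus\{e\}$. Write $a=gc$ with $g\in B_{i,s}$, $c\in C\setminus F$ and $a\notin N_{i,s,g}$. Some condition with stem $s\cat a$ forces $g\notin\dot Y_i$. Its intersection with $T_{s\cat a}$ also forces $gc\in\dot A$, and hence forces $c\in\dot Y_i$. This contradicts $c\in C\setminus F$.
\end{proof}

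\begin{proof}[Proof of Theorem \ref{main}]
By GCH, $H(\lambda)$ is the union of a continuous increasing chain $\langle H_\alpha:\alpha<\lambda\rangle$ of sets of size less than $\lambda$. Fix $\langle E_\alpha:\alpha\in\Sigma\rangle$ such that, for every $E\subseteq H(\lambda)$, we have $E\cap H_\alpha=E_\alpha$ for stationarily many $\alpha\in\Sigma$.

We define a finite support iteration $\langle P_\alpha,\dot Q_\alpha:\alpha<\lambda\rangle$, with limit $P_\lambda$, and write $V_\alpha$ for the extension by $P_\alpha$. Suppose $\alpha\in\Sigma$, and $E_\alpha$ is a $P_\alpha$-name whose value is a Fr\'echet-Urysohn topology on $\omega$ without isolated points. Then $Q_\alpha$ is $\mathbb L(X)$ for that space $X$. In all other cases, $Q_\alpha$ is the usual $\sigma$-centered poset, of size less than $\kappa$, that adds a pseudo-intersection to a given family of fewer than $\kappa$ subsets of $\omega$ with the strong finite intersection property.

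Since $\mu^{<\kappa}=\mu$, we can use nice names to arrange that $|P_\alpha|\le\mu$ for $\alpha<\lambda$ and that $P_\lambda\subseteq H(\lambda)$. Since $\lambda^{<\kappa}=\lambda$, bookkeeping at the stages outside $\Sigma$ ensures that every such family in $V_\lambda$ is treated. So $\mathfrak p\ge\kappa$ and $\mathfrak c=\lambda$ in $V_\lambda$.

Suppose that, in $V_\lambda$, $(G,\tau)$ is a Fr\'echet-Urysohn group of weight at least $\kappa$, with underlying set $\omega$. Fix a name $\dot\tau$. Let $E$ be the set of pairs $(\sigma,p)$ such that $\sigma$ is a nice $P_\lambda$-name for a subset of $\omega$ and $p\Vdash\sigma\in\dot\tau$. For all $\alpha\in\Sigma$ in some club, the conditions and nice names in $H_\alpha$ are exactly those of $P_\alpha$, and for each such name $\sigma$ the statement $\sigma\in\dot\tau$ is decided by a maximal antichain contained in $P_\alpha$. For these $\alpha$, the set $E\cap H_\alpha$ is a $P_\alpha$-name whose value is $\tau_\alpha=\tau\cap V_\alpha$.

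Work in $V_\lambda$. For each $\beta<\lambda$ there is $\beta'<\lambda$ such that $V_{\beta'}$ contains the group operation and the following objects, of which there are at most $\mu$:
\begin{itemize}
\item for each $B\subseteq G$ in $V_\beta$, its $\tau$-closure, and for each point of that closure a sequence from $B$ converging to it;
\item for each sequence in $V_\beta$ that does not converge to $e$, an open set witnessing this;
\item for each open $U\ni e$ in $V_\beta$, an open $O\ni e$ with $OO^{-1}\subseteq U$;
\item for each family in $V_\beta$ of fewer than $\kappa$ non-empty open sets, an open neighborhood of $e$ that contains none of them.
\end{itemize}
Since ccc forcing preserves stationary sets, there is $\alpha\in\Sigma$ in the club above that is closed under $\beta\mapsto\beta'$ and satisfies $E_\alpha=E\cap H_\alpha$. As $\operatorname{cf}\alpha=\kappa$, every family of fewer than $\kappa$ reals in $V_\alpha$ lies in some $V_\beta$ with $\beta<\alpha$. It follows that, in $V_\alpha$, $(G,\tau_\alpha)$ is a Fr\'echet-Urysohn group of weight at least $\kappa$. It also follows that every sequence in $V_\alpha$ that converges to $e$ in $\tau_\alpha$ converges to $e$ in $\tau$.

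Therefore $Q_\alpha=\mathbb L(G,\tau_\alpha)$. Let $A\in V_{\alpha+1}$ be the set given by Lemma \ref{step}. The model $V_\lambda$ is an extension of $V_{\alpha+1}$ by a finite support iteration of $\sigma$-centered posets. Each of them has size less than $\kappa$ or is covered by Lemma \ref{laver}. By Lemma \ref{good}, this iteration is both $(\omega_1,\Y_A)$-good and $(\kappa,[A]^\omega)$-good.

If $e$ were not in the $\tau$-closure of $A$, there would be an open $O\ni e$ with $OO\cap A=\emptyset$. Then $G\setminus O\in\Y_A$. By Lemma \ref{step}(2), $G\setminus O$ would be hit by a set in $V_\alpha$ converging to $e$, which is impossible. So $e\in\overline A\setminus A$, and some infinite $Y\subseteq A$ converges to $e$ in $\tau$. But by Lemma \ref{step}(1), $Y\setminus U$ is infinite for some $\tau_\alpha$-neighborhood $U$ of $e$. This contradiction shows that there is no such group.

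Finally, $2^\kappa$ has a countable dense subgroup, since $\kappa\le\mathfrak c$. This subgroup has weight $\kappa$, so it is not Fr\'echet-Urysohn. Hence $\mathfrak p\le\kappa$.
\end{proof}

\begin{corollary}
The following hold in the model of Theorem \ref{main}.
\begin{enumerate}
\item A countable group is Fr\'echet-Urysohn if and only if its weight is less than $\mathfrak p$. Every separable Fr\'echet-Urysohn group has weight less than $\mathfrak p$.
\item A countable product of Fr\'echet-Urysohn groups is Fr\'echet-Urysohn if and only if it is countably tight. In particular, every countable product of countable Fr\'echet-Urysohn groups is Fr\'echet-Urysohn.
\item The $\gamma$-sets are exactly the sets of reals of size less than $\mathfrak p$.
\end{enumerate}
If $\kappa>\omega_1$, there are non-metrizable countable Fr\'echet-Urysohn groups and uncountable $\gamma$-sets.
\end{corollary}

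\begin{proof}
(1) A separable group has the same weight as any of its countable dense subgroups.

(2) Each countable subset of the product lies in a product of countable subgroups of the factors. That product has character less than $\mathfrak p$, since $\kappa$ is regular and uncountable. A countable product of countable groups has a countable network, so it is countably tight.

(3) An infinite set of reals $X$ is a $\gamma$-set if and only if $C_p(X)$ is Fr\'echet-Urysohn \cite{GN}. The group $C_p(X)$ has a countable network and has character $|X|$.

For the last assertion, take a countable dense subgroup of $2^{\omega_1}$ and any set of $\aleph_1$ reals.
\end{proof}

Any model with these properties satisfies $\mathfrak p<\mathfrak b$, because $\mathfrak p=\mathfrak b$ gives a $\gamma$-set of size $\mathfrak p$ \cite{OT}.

\section{Fr\'echet-Urysohn groups in the random real model}

In this section we show that every infinite cardinal up to $\mathfrak c$ is the weight of a countable Fr\'echet-Urysohn group in the random real model. We first show that the standard kinds of example cannot achieve this. The proposition generalizes the bound on $\gamma$-sets in \cite{Dow25}, and uses the reflection of convergent sequences employed there for the Miller model. The first half of its proof uses random subproducts, as in \cite{BLS}. The second half is in the spirit of Minlos' theorem.

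\begin{proposition}[CH]\label{small}
In any extension by a measure algebra on $2^I$, every countable Fr\'echet-Urysohn group that is non-Archimedean or precompact abelian has weight at most $\aleph_1$.
\end{proposition}

\begin{proof}
Let $(G,\tau)$ be such a group. Take an elementary submodel $M$ of a large $H(\theta)$, of size $\aleph_1$ and closed under $\omega$-sequences, that contains $I$ and names for $G$ and $\tau$. Let $W$ be the extension by the coordinates in $I\cap M$. Then $W$ has $\aleph_1$ reals, and $\tau_0=\tau\cap W$ belongs to $W$. By elementarity, $(G,\tau_0)$ is in $W$ a Fr\'echet-Urysohn group of the same kind, and every sequence in $W$ that converges to $e$ in $\tau_0$ does so in $\tau$. Call these sequences null. The final model is an extension of $W$ by a measure algebra, whose measure we denote by $m$. We work in $W$.

In the non-Archimedean case, any $\tau$-open subgroup has a name $\dot U$ that is forced to be a subgroup containing almost all terms of every null sequence. The function $\phi(g)=m([\![g\notin\dot U]\!])$ tends to $0$ along null sequences. Since $\tau_0$ is Fr\'echet-Urysohn, for each $\varepsilon>0$ there is a $\tau_0$-open subgroup $H$ on which $\phi<\varepsilon$.

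Let $h_1,\dots,h_n\in H$. If a subgroup omits some $h_i$, it omits at least half of the $2^n$ products $h_1^{\epsilon_1}\cdots h_n^{\epsilon_n}$ with $\epsilon_j\in\{0,1\}$. Indeed, for the largest such $i$, it cannot contain two products that differ only in $\epsilon_i$. Averaging $\phi$ over these products gives $m([\![\exists i\ h_i\notin\dot U]\!])\le2\varepsilon$. As $H$ is countable, $m([\![H\not\subseteq\dot U]\!])\le 2\varepsilon$. So $\dot U$ is forced to contain a $\tau_0$-open subgroup. Thus $\tau_0$ contains a base for $\tau$ at $e$.

In the precompact abelian case, $\tau$ is generated by its continuous characters \cite{CR}, so it suffices to show that these lie in $W$. Each has a name $\dot\chi$ that is forced to be a character tending to $1$ along every null sequence. Let $\rho$ be the distribution of $\dot\chi$ on the compact dual of the discrete group $G$, and put $\psi(g)=\int\chi(g)\,d\rho(\chi)$. By dominated convergence and the Fr\'echet-Urysohn property, $\psi$ is $\tau_0$-continuous at $e$. Being positive definite, it is uniformly continuous, so it extends to the compact completion of $(G,\tau_0)$. By Bochner's theorem, $\psi=\sum_jc_j\gamma_j$ for countably many $\tau_0$-continuous characters $\gamma_j$ and some $c_j\ge0$ with sum $1$. By uniqueness of Fourier transforms, $\rho=\sum_jc_j\delta_{\gamma_j}$. So $\dot\chi$ is forced to be one of the $\gamma_j$.
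\end{proof}

We turn to the construction. The plan is to build a random seminorm on the group that tends to $0$ in probability, but not almost surely, along a certain sequence. By a seminorm we mean a function $p\ge0$ with $p(e)=0$, $p(g^{-1})=p(g)$ and $p(gh)\le p(g)+p(h)$.

Let $G$ be a countable topologizable group, that is, one with a non-discrete group topology. Closing a countable family of neighborhoods that separates $e$ from all other points under the group topology axioms gives a coarser first countable group topology. This topology is again non-discrete, and by the Birkhoff--Kakutani theorem it is given by a left-invariant metric $d\le1$.

Write $G$ as an increasing union of finite sets $K_j$, with $K_0=\{e\}$ and $K_jK_j\subseteq K_{j+1}$. Let $|h|$ be the least $j$ with $h\in K_j$. Then $|th|\le|t|+|h|+1$.

We choose a sequence $\langle g_n:n\in\omega\rangle$ by a recursion of the kind familiar from the theory of $T$-sequences \cite{PZ}. A \emph{letter} is a triple $(h,n,i)$ with $h\in G$, $n\in\omega$ and $i=\pm1$. Its \emph{level} is $n$, its \emph{cost} is $2^{|h|-n}$, and its \emph{value} is $hg_n^ih^{-1}$. A \emph{word} is a finite sequence of letters. Its cost is the sum of their costs and its value is the product of their values. Let $\mathcal W_n$ be the set of words of cost less than $1$ whose letters all have level at most $n$, and let $\mathcal W_{-1}$ contain only the empty word. Each $\mathcal W_n$ is finite. We require:
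\begin{enumerate}
\item[(a)] $d(e,g_n)<2^{-n}$;
\item[(b)] $g_n$ is not the value of a word in $\mathcal W_{n-1}$;
\item[(c)] if $k<n$ and $w\in\mathcal W_n$ has value $g_k$, then deleting the letters of level $n$ from $w$ leaves a word with value $g_k$.
\end{enumerate}
Given the earlier terms, the value of $w\in\mathcal W_n$ is a continuous function of $g_n$, and at $g_n=e$ it is the value of the shortened word. So (a) and (c) hold for all $g_n$ sufficiently close to $e$. Since (b) excludes only finitely many points, the recursion can be carried out.

For $x\in2^\omega$, call a word an \emph{$x$-word} if $x(n)=0$ for each level $n$ occurring in it. With $\inf\emptyset=\infty$, put
\[
p_x(g)=\min\bigl\{1,\ \inf\{\operatorname{cost}(w):w\text{ is an $x$-word with value }g\}\bigr\}.
\]

\begin{claim}\label{c1}
Each $p_x$ is a seminorm with $p_x(tgt^{-1})\le2^{|t|+1}p_x(g)$, and $x\mapsto p_x(g)$ is Borel. If $x(k)=0$, then $p_x(g_k)\le2^{-k}$. If $x(k)=1$, then $p_x(g_k)=1$.
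\end{claim}

\begin{proof}[Proof of Claim]
Words can be inverted and concatenated. Replacing each letter $(h,n,i)$ by $(th,n,i)$ conjugates the value by $t$ and multiplies the cost by at most $2^{|t|+1}$. There are countably many words, and each is an $x$-word for a clopen set of $x$. The letter $(e,k,1)$ gives the bound when $x(k)=0$.

Suppose $x(k)=1$ and $p_x(g_k)<1$. Choose the least $n\ge-1$ such that $\mathcal W_n$ contains an $x$-word with value $g_k$. That word has no letter of level $k$, so $n\ne k$. Now $n<k$ contradicts (b), and $n>k$ contradicts (c) and the minimality of $n$.
\end{proof}

Let $\nu$ be the product measure on $2^\omega$ with $\nu\{x:x(n)=1\}=1/(n+2)$. It is non-atomic. Define the seminorm
\[
q(g)=d(e,g)+\int p_x(g)\,d\nu(x).
\]
By (a) and Claim \ref{c1}, $q(g_n)\le2^{1-n}+1/(n+2)$, so $q(g_n)\to0$. For $S\subseteq2^\omega$, the sets
\[
U(F,\varepsilon)=\{g:q(g)<\varepsilon\text{ and }p_x(g)<\varepsilon\text{ for all }x\in F\}
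\qquad(F\in[S]^{<\omega},\ \varepsilon>0)
\]
form a base at $e$ for a group topology $\tau_S$. Conjugations are continuous by Claim \ref{c1}, and $\tau_S$ is Hausdorff because it refines the topology of $d$.

A Sierpi\'nski set is an uncountable set of reals that meets every null set in a countable set. Suppose there is one of size $\kappa$. By the isomorphism theorem for non-atomic Borel probability measures \cite[17.41]{Kec}, there is $S\subseteq2^\omega$ of size $\kappa$ that meets every $\nu$-null set in a countable set. The function $x\mapsto\sum_nx(n)/(n+2)$ has finite integral. Discarding countably many points, we may assume it is finite on $S$.

\begin{claim}\label{c2}
The weight of $\tau_S$ is $\kappa$.
\end{claim}

\begin{proof}[Proof of Claim]
It is clearly at most $\kappa$. For a finite $F\subseteq S$, let
\[
I_F=\{n:y(n)=0\text{ for all }y\in F\}.
\]
Then $\sum_{n\in I_F}1/(n+2)=\infty$, and each $U(F,\varepsilon)$ contains $g_n$ for almost all $n\in I_F$. So if $U(F,\varepsilon)\subseteq U(\{x\},1)$, Claim \ref{c1} gives $x(n)=0$ for almost all $n\in I_F$. By the second Borel--Cantelli lemma, the set of such $x$ is null. Hence each neighborhood of $e$ is contained in $U(\{x\},1)$ for only countably many $x\in S$. A local base must therefore have at least $\kappa$ members.
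\end{proof}

\begin{claim}\label{c3}
The countable power of $(G,\tau_S)$ is Fr\'echet-Urysohn.
\end{claim}

\begin{proof}[Proof of Claim]
For $b\in G^\omega$, put $\tilde q(b)=\sum_i2^{-i}q(b(i))$ and $\tilde p_x(b)=\sum_i2^{-i}p_x(b(i))$. The sets $\tilde U(F,\varepsilon)$ defined from these seminorms as above form a base at the identity of $G^\omega$. Also $\int\tilde p_x(b)\,d\nu\le\tilde q(b)$.

Let the identity be in the closure of $B\subseteq G^\omega$. For each finite $F\subseteq S$ and $j\in\omega$, choose $b(F,j)\in B\cap\tilde U(F,2^{-j})$. Then
\[
\int\sum_j\tilde p_x(b(F,j))\,d\nu(x)\le2,
\]
so $\lim_j\tilde p_x(b(F,j))=0$ for almost every $x$. The set $E_F$ of those $x\in S$ for which this fails is therefore countable. Choose a countable $S_0\subseteq S$ that contains $E_F$ for every finite $F\subseteq S_0$. Write $S_0$ as an increasing union of finite sets $F_k$.

Let $r_k(x)$ be the least $m$ such that $\tilde p_x(b(F_k,j))<2^{-k}$ for all $j\ge m$, and let $r_k(x)=\infty$ if there is no such $m$. This Borel function is finite almost everywhere, and it is finite at every point of $S\setminus S_0$. Choose $f(k)\ge k$ with $\nu\{x:r_k(x)>f(k)\}<2^{-k}$. By the first Borel--Cantelli lemma, almost every $x$ satisfies
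\[
r_k(x)\le f(k)\quad\text{for all but finitely many }k. \tag{$*$}
\]
So only countably many points of $S\setminus S_0$ violate $(*)$. Increasing $f$, we may assume that none does.

Put $b_k=b(F_k,f(k))\in B$. Then $\tilde q(b_k)<2^{-k}$. For each $x\in S$ we have $\tilde p_x(b_k)<2^{-k}$ for all large $k$. If $x\in S_0$, this is because $x\in F_k$ eventually, and otherwise it follows from $(*)$. Thus $b_k$ converges to the identity.
\end{proof}

\begin{theorem}\label{random}
If there is a Sierpi\'nski set of size $\kappa$, then every countable topologizable group has a group topology of weight $\kappa$ whose countable power is Fr\'echet-Urysohn. In particular, after $\kappa$ random reals are added to any model, every countable topologizable group has Fr\'echet-Urysohn group topologies of all infinite weights up to $\kappa$.
\end{theorem}

\begin{proof}
The first assertion follows from Claims \ref{c2} and \ref{c3}. For the second, the metric $d$ gives weight $\aleph_0$. If $\kappa$ is uncountable, each Borel null set in the extension is coded from countably many of the random reals, and all the others avoid it. So the random reals form a Sierpi\'nski set, and so does each uncountable subset of them.
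\end{proof}

The construction also applies in the model of Theorem \ref{main}. Let $S$ consist of the characteristic functions of an infinite almost disjoint family. For $x\in S\setminus F$ we have $x(n)=1$ for infinitely many $n\in I_F$. So the argument for Claim \ref{c2} shows that $\tau_S$ has weight $|S|$. In that model, therefore, the weights of the Fr\'echet-Urysohn group topologies on any one countable topologizable group are exactly the infinite cardinals below $\mathfrak p$.

We close with two questions. The first arises because Lemma \ref{good}(2) is not available for arbitrary small ccc posets.

\begin{question}
Is it consistent with $\mathrm{MA}(\aleph_1)$ that every countable Fr\'echet-Urysohn group has weight at most $\aleph_1$?
\end{question}

\begin{question}
Can the class of countable Fr\'echet-Urysohn groups be closed under finite products and contain a group of weight at least $\mathfrak p$?
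\end{question}

\end{document}
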